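\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A direct proof of neckpinch stability]{A direct proof of the stability of neckpinch singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze and Sesum proved that isolated neckpinches of mean curvature flow at which neither side disappears, as well as isolated nondegenerate neckpinches, are stable under $C^2$-small changes of the initial hypersurface. Their proof rests on the classification of ancient asymptotically cylindrical flows. We give a short proof of both theorems that does not use this classification. It is a continuity argument based on Angenent's torus and the strong maximum principle.
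\end{abstract}
\maketitle

\section{Introduction}

Consider embeddings $F:M\times[0,T)\to\R^{n+1}$ of a closed manifold of dimension $n\ge2$ that solve the mean curvature flow equation
\[
\partial_tF=\vec H .
\]
Write $M_t=F(M,t)$, and let $T$ be the first singular time. A basic question about a singularity is whether it survives a small change of $M_0$. Schulze and Sesum \cite{SS} answered it for singularities modelled on the shrinking cylinder
\[
\calC_t=\R\times S^{n-1}\big(\sqrt{-2(n-1)t}\,\big),\qquad t<0 .
\]
The aim of this paper is to prove their results by classical methods.

We first recall their terminology. A point $(y,T)$ is \emph{singular} if $|A|$ is unbounded in each of its neighborhoods. A \emph{special limit flow} at $(y,T)$ is a weak limit of rescalings $\lambda_i(M_{t_i+s/\lambda_i^2}-y_i)$, where $\lambda_i\to\infty$, $(y_i,t_i)\to(y,T)$, and either $t_i<T$ or $(y_i,t_i)=(y,T)$. It is defined for $s<\lim\lambda_i^2(T-t_i)$. If $(y_i,t_i)=(y,T)$ for all $i$, it is a \emph{tangent flow}. We call it \emph{trivial} if it is empty or a static hyperplane.

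\begin{definition}
A singular point $(y,T)$ is a \emph{neckpinch} if, after a rotation, one of its tangent flows is $\calC$ with multiplicity one. The neckpinch is \emph{nondegenerate} if each nontrivial special limit flow is $\calC$ with multiplicity one, up to a rotation and a space-time translation. It is of \emph{Type I} if $(T-t)|A|^2$ is bounded near $(y,T)$, and of \emph{Type II} otherwise.
\end{definition}

At a neckpinch there are scales $\lambda_j\to\infty$ such that $\lambda_j(M_{T+s/\lambda_j^2}-y)$ converges smoothly to $\calC_s$ for $s<0$. At the time $t_j=T-\lambda_j^{-2}$, the hyperplane through $y$ orthogonal to the axis cuts the neck in a small sphere $W_j\subset M_{t_j}$.

\begin{definition}\label{def-two}
The neckpinch is \emph{two-sided} if, for some such sequence and some $d>0$, each $M_{t_j}$ with $j$ large contains a path that has both end points outside $B_d(y)$ and crosses $W_j$ an odd number of times.
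\end{definition}

\begin{remark}
The hypothesis in \cite{SS} is that the neck locally disconnects the hypersurface into two pieces, neither of which disappears at time $T$. Such a neck is two-sided: each piece has a point at a definite distance from $y$, and we can join these points by a path that crosses $W_j$ once.

The same is true of the form in which the hypothesis is used in \cite[\S3]{SS}. There, in a small annulus about $y$, the flow consists up to time $T$ of two smooth tubes, which initially are the ends of an almost round cylinder. A continuous family of paths joining the tubes crosses that cylinder once. Since the flow is cylindrical at all smaller scales \cite{CM}, the parity is the same at each $W_j$.
\end{remark}

Our first goal is the following theorem, which contains \cite[Theorem 1.3]{SS}.

\begin{theorem}\label{thm-main1}
Suppose that $\{M_t\}$ has finitely many singular points at time $T$, and that all of them are two-sided neckpinches. If an embedding $\bar F_0$ is sufficiently close to $F(\cdot,0)$ in $C^2$, then every singular point of the flow of $\bar F_0$ at its first singular time is a nondegenerate neckpinch of Type I. In particular, all tangent flows at these points are round cylinders of multiplicity one.
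\end{theorem}

The second stability result is \cite[Theorem 1.4]{SS}.

\begin{theorem}\label{thm-main2}
The conclusion of Theorem \ref{thm-main1} also holds if $\{M_t\}$ has finitely many singular points at time $T$ and all of them are nondegenerate neckpinches.
\end{theorem}

It follows from Theorem \ref{thm-main1} and the next statement, which is our version of \cite[Theorem 1.5]{SS} together with a converse.

\begin{theorem}\label{thm-two}
A nondegenerate neckpinch is two-sided. An isolated two-sided neckpinch is nondegenerate.
\end{theorem}

With no further work we also recover \cite[Theorem 1.8]{SS}.

\begin{theorem}\label{thm-typeI}
A neckpinch is of Type I if and only if it is nondegenerate.
\end{theorem}

The proofs in \cite{SS} adapt the mean convex neighborhood theorem of Choi, Haslhofer, Hershkovits and White \cite{CHHW}, and thus depend on the classification of ancient asymptotically cylindrical flows. They also use the {\L}ojasiewicz inequality of \cite{CM} and the uniqueness of the weak flow past time $T$ from \cite{HW}. The classification has since been extended to all cylinders by Bamler and Lai \cite{BL}, and Choi and Haslhofer \cite{CH} have given a shorter proof for necks. These arguments still require a fine asymptotic analysis near the cylinder. For a more restrictive notion of nondegeneracy, defined by the asymptotic profile, stability was proved by Sun and Xue \cite{SX} and by Choi, Daskalopoulos and Sesum \cite{CDS}, again through such an analysis.

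Our proof uses none of these results and never continues the flow past its first singular time. The idea is to exploit two-sidedness from the start and at every scale. If a neck of radius $\rho$ is threaded by a path with distant end points, then Angenent's torus forces a singularity within time $C\rho^2$. Read backwards, this is a Type I curvature bound on all such necks. We then look for the first point in a shrinking ball that does not lie on such a neck. The Type I bound lets the ball shrink so fast that its boundary disappears when we blow up at this point. The limit is therefore an ancient solution consisting entirely of necks. By the maximum principle it is a round cylinder, and so the point lies on a neck after all.

Several ingredients are borrowed. The use of the torus to force pinching is due to Angenent \cite{An}, and \cite{SS} applies it at a single scale. Sonnanburg \cite{So} uses a linking curve for a similar purpose. Blowing up at a first bad point is modelled on \cite[\S12]{Pe} and on the neck detection in \cite{HS09}. The proof of convexity in Proposition \ref{prop-limit} is White's argument from \cite{W03}. What we add is the Type I bound on threaded necks and the localization that it makes possible. The method does not give the mean convex neighborhood theorem for degenerate neckpinches, and we do not treat the local variants for Brakke flows stated in \cite{SS}.

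\medskip
The paper is arranged as follows. Section \ref{sec-necks} contains the torus argument and identifies limits of regions made of necks. In Section \ref{sec-stab} we prove a local statement and deduce Theorem \ref{thm-main1}. Theorems \ref{thm-main2} and \ref{thm-two} are proved in Section \ref{sec-nondeg}, and Theorem \ref{thm-typeI} in Section \ref{sec-type}.

\section{Necks and their blow-up limits}\label{sec-necks}

Except for limit flows, a \emph{flow} is a smooth mean curvature flow of closed embedded hypersurfaces. Its \emph{trajectories} are the curves $t\mapsto F(p,t)$. We write $B_r=B_r(0)$. We freely use the avoidance principle and the interior estimates of \cite{EH}, by which a local bound for $|A|$ gives bounds for its derivatives. Away from the singular points, a flow extends smoothly to time $T$, and it remains embedded by the strong maximum principle. We also use the following known facts.

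\begin{enumerate}
\item[(A)] \emph{Pseudolocality} \cite[Theorem 7.5]{CY}. There is $c=c(n)>0$ with the following property. Suppose that $x\in M_{t_0}$ and that $M_{t_0}\cap B_r(x)$ is a graph of slope at most $c$ with $|A|\le1/r$. Then $|A|\le1/(cr)$ on $M_t\cap B_{cr}(x)$ for $t_0\le t\le t_0+c^2r^2$, as long as the flow exists.

\item[(B)] \emph{Monotonicity and local regularity} \cite{Br,Hu,Il,W05}. The Gaussian ratio
\[
\Theta((x,t),r)=\int_{M_{t-r^2}}(4\pi r^2)^{-n/2}e^{-|\,\cdot\,-x|^2/4r^2}
\]
is nondecreasing in $r$. Its limit as $r\to0$, the density, exceeds $1$ at singular points. Blow-up sequences subconverge to Brakke flows, and their Gaussian ratios converge. Tangent flows are self-similar. The convergence is smooth wherever the limit is smooth and has multiplicity one.

\item[(C)] \emph{Angenent's torus} \cite{An}. There is an embedded $S^1\times S^{n-1}$ in $\R^{n+1}$ that shrinks homothetically to the origin. It is invariant under rotations about the $x_1$-axis and under $x_1\mapsto-x_1$, and the solid torus that it bounds misses this axis.

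\item[(D)] \emph{Pinched ancient solutions.} A closed convex ancient flow in $\R^{m+1}$ is a shrinking sphere if the ratio $\max\kappa_m/\min\kappa_1$ of its extreme principal curvatures is bounded in time. For $m\ge2$ see \cite[\S3]{HS15}. For $m=1$, the only other closed convex ancient solution is the Angenent oval \cite{DHS}, for which the ratio is unbounded.
\end{enumerate}

Pseudolocality enters only through the following standard consequence.

\begin{lemma}\label{lem-persist}
Let $\{M^k_t\}_{t\in[a,T_k)}$ be flows with $\liminf T_k\ge b>a$, and let $U\subset\R^{n+1}$ be open. Suppose that the flows converge on $U\times[a,b)$, locally smoothly and with multiplicity one, to a solution $M_t$ that is smooth and properly embedded in $U\times[a,b]$. Then for each compact $K\subset U$ there are $\eta,C>0$ such that, for large $k$,
\[
|A|\le C\quad\text{on }M^k_t\cap K,\qquad a\le t<\min\{T_k,b+\eta\}.
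\]
If $T_k>b$ for all $k$, the convergence in $U$ is also smooth at time $b$.
\end{lemma}

\begin{proof}
Let $x\in K$. There is $r>0$ such that, for all $t_0$ close to $b$, the set $M_{t_0}\cap B_{2r}(x)$ is either empty or an almost flat graph passing very near $x$. Fix $t_0<b$ with $b-t_0$ small compared with $r^2$. For large $k$ the same alternative holds for $M^k_{t_0}$. Comparison with a sphere in the first case, and (A) in the second, controls $M_t^k$ near $x$ until a time later than $b$ that is independent of $k$. Finitely many such neighborhoods cover $K$. The last assertion follows from the interior estimates.
\end{proof}

\begin{definition}
A hypersurface $\Sigma$ contains a \emph{$\sigma$-neck} with center $z$ and radius $\rho$ if, after a rotation, the entire intersection of $\rho^{-1}(\Sigma-z)$ with the box $[-1/\sigma,1/\sigma]\times\bar B^n_{1/\sigma}$ has the form
\[
\big\{(x_1,(1+u(x_1,\omega))\,\omega):|x_1|\le1/\sigma,\ \omega\in S^{n-1}\big\},\qquad\|u\|_{C^4}<\sigma .
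\]
The slice $x_1=0$ of the neck is its \emph{waist}. Points on the waist are \emph{$\sigma$-neck points}.
\end{definition}

The $\sigma$-neck points of a flow form an open subset of its space-time track. We fix once and for all a small $\eps=\eps(n)>0$. On a $2\eps$-neck, oriented so that $H>0$, the principal curvatures $\kappa_1\le\dots\le\kappa_n$ satisfy
\begin{equation}\label{eq-kappa}
|\rho\kappa_1|\le C\eps,\qquad|\rho\kappa_i-1|\le C\eps\quad(i\ge2),
\end{equation}
where $C=C(n)$. Moreover $\partial_tH=\Delta H+|A|^2H=(\frac1{n-1}+O(\eps))H^3$, so that along trajectories
\begin{equation}\label{eq-H}
\tfrac1{2n}H^3\le\partial_tH\le2H^3 .
\end{equation}

Given a path $\gamma$ in $M$, put $\gamma_t=F(\gamma,t)$. A waist $W\subset M_t$ that avoids the end points of $\gamma_t$ is \emph{odd} if its mod $2$ intersection number with $\gamma_t$ in $M_t$ is $1$. This number does not change when $t$ and $W$ vary continuously and $W$ avoids the end points. If the waists of two $\eps$-necks share a point, then by \eqref{eq-kappa} the necks have almost the same radius $\rho$ and the same axis direction. The waists are then isotopic within distance $3\rho$ of that point. So, provided the end points are farther away than this, lying on an odd waist is a locally constant property of $\eps$-neck points in space-time.

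\begin{lemma}\label{lem-torus}
There are constants $R$ and $C_1$, depending only on $n$, with the following property. Let a flow be defined on $[t_0,T)$, and let $M_{t_0}$ contain an $\eps$-neck with center $z$, radius $\rho$ and odd waist $W$. If the end points of $\gamma_t$ lie outside $B_{R\rho}(z)$ for all $t\in[t_0,T)$, then $T-t_0\le R\rho^2$. In particular,
\[
H\le C_1(T-t_0)^{-1/2}\quad\text{on }W.
\]
\end{lemma}

\begin{proof}
Assume that $z=0$, $\rho=1$, and that the axis of the neck is the $x_1$-axis. Dilate the solid torus in (C) so that its distance from the axis exceeds $2$. Starting at time $t_0$, let it shrink homothetically. Call it $V_t$, and let $t_1$ be its extinction time. Choose $R\ge t_1-t_0$ with $V_{t_0}\subset B_R$. We may assume $\eps<1/R$. Then $V_{t_0}$ is disjoint from $M_{t_0}$, and $V_t$ stays disjoint from $M_t$ by avoidance.

Let $D_t\subset\{x_1=0\}$ be a round $n$-ball centered at $0$ that shrinks homothetically with $V_t$ and whose boundary lies in the interior of $V_t$. The ball $D_{t_0}$ meets $M_{t_0}$ transversally and exactly in $W$. Hence its mod $2$ intersection number with $\gamma_{t_0}$ is $1$. This number is constant in time, because $\gamma_t$ avoids $\partial D_t$ and the end points of $\gamma_t$ avoid $D_t$. Thus $M_t$ meets $D_t$ for all $t<\min\{t_1,T\}$.

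If $T>t_1$, it follows that $0\in M_{t_1}$. Since the flow is smooth there, $(t_1-t)^{-1/2}M_t$ converges to a hyperplane through $0$ as $t\uparrow t_1$. As $n\ge2$, every such hyperplane meets the fixed sphere $(t_1-t)^{-1/2}\partial D_t$. Therefore $M_t$ meets $V_t$ for $t$ near $t_1$, a contradiction. So $T\le t_1$. The curvature bound follows from \eqref{eq-kappa}, with $C_1=n\sqrt R$.
\end{proof}

Next we identify the limits of regions in which every point lies on a neck.

\begin{proposition}\label{prop-limit}
Let $\{M^k_t\}_{t\in[a_k,\tau_k)}$ be flows with $a_k\to-\infty$ and $\tau_k\to\tau\in[0,\infty]$. Suppose that in each compact subset of $\R^{n+1}\times(-\infty,\tau)$, for large $k$, all points of the $k$-th flow are $\eps$-neck points with $H\le C_1(\tau_k-t)^{-1/2}$. Then a subsequence converges for $t<\tau$, smoothly and with multiplicity one, to the empty flow, a static hyperplane, or a round shrinking cylinder $\R\times S^{n-1}$.
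\end{proposition}

\begin{proof}
The radii of the necks are locally bounded below. Hence near each of its points $M^k_t$ is a single graph of definite size and bounded curvature. A subsequence therefore converges smoothly, with multiplicity one, to a properly embedded solution $N_t$, which we may assume is nonempty. The bound on $H$ shows that its trajectories exist for all $t<\tau$.

If $H$ vanishes at a point of some $N_t$, then the radii of the approximating necks tend to infinity, and $N_t$ is a hyperplane. It is static because $|\partial_tH|\le2|H|^3$. Otherwise all points of the limit are $2\eps$-neck points. We treat this case in three steps, assuming at first that $N_t$ is connected.

\smallskip\noindent
\emph{Step 1: $N_t$ is convex.} By \eqref{eq-kappa}, $\kappa_1$ is a simple eigenvalue, so it is smooth. Let $e_1,\dots,e_n$ be principal directions. Recall that the Weingarten map satisfies $(\partial_t-\Delta)h=|A|^2h$, and that $\nabla_lh_{1i}=(\kappa_1-\kappa_i)\langle\nabla_le_1,e_i\rangle$ for $i\ge2$. The second variation formula for a simple eigenvalue then gives, for $f=\kappa_1/H$,
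\begin{equation}\label{eq-f}
(\partial_t-\Delta)f-\frac2H\langle\nabla H,\nabla f\rangle
=\frac2H\sum_{l=1}^n\sum_{i=2}^n(\kappa_i-\kappa_1)\langle\nabla_le_1,e_i\rangle^2\ge0 .
\end{equation}

Suppose that the infimum $f_0$ of $f$ over space-time is negative. It is finite by \eqref{eq-kappa}. Take a sequence of points at which $f\to f_0$. Move each of them to the space-time origin and rescale so that $H=1$ there. At time $0$ the curvature is bounded on the neck through the origin. By \eqref{eq-H} it is bounded at earlier times along the trajectories through this neck. So a subsequence converges smoothly on a backward parabolic neighborhood of the origin. The limit has $H>0$, $\kappa_2>0$ and $f\ge f_0$, with equality at the origin.

By the strong maximum principle, $f\equiv f_0$ on this neighborhood. Then \eqref{eq-f} shows that $e_1$ is parallel, so the sectional curvature $\kappa_1\kappa_2$ vanishes. This contradicts $\kappa_1<0<\kappa_2$.

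Thus $\kappa_1\ge0$. Let $K_t$ be the closed region bounded by $N_t$ into which $\vec H$ points. It is connected and locally convex, hence convex.

\smallskip\noindent
\emph{Step 2: $K_t$ contains a line.} Take a neck in $N_t$ with center $z$ and waist $W$, and let $P$ be the hyperplane containing $W$. By convexity, $K_t\cap P$ is the compact region enclosed by $W$. We claim that $K_t$ is unbounded on both sides of $P$.

If it is bounded on one side, let $q$ be a point of that side farthest from $z$, and put $\ell=|q-z|$. Since the neck is long, $q\notin P$. Hence $q\in N_t$ and $\kappa_1(q)\ge1/\ell$. Moreover the segment from $q$ to $z$ lies in $K_t$ and is normal to $N_t$ at $q$. But $q$ lies on the waist of a neck, of radius $\rho$ say, so its inner normal leaves $K_t$ within distance $3\rho$. Thus $\ell\le3\rho$ and $\rho\kappa_1(q)\ge1/3$, contradicting \eqref{eq-kappa}.

Now join points of $K_t$ that tend to infinity on opposite sides of $P$. The segments all meet the compact set $K_t\cap P$, so they subconverge to a line in $K_t$.

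\smallskip\noindent
\emph{Step 3: $N_t$ is a round cylinder.} By Step 2, $N_t=\R\times\Gamma_t$, where $\Gamma_t\subset\R^n$ is the projection of $W$ along the line. In particular $\Gamma_t$ is closed and convex. The direction of the line is independent of $t$, because the sets $K_t$ are nested and each contains lines in only one direction. So $\Gamma_t$ is an ancient flow. By \eqref{eq-kappa} on $W$, all principal curvatures of $\Gamma_t$ are within a factor $2$ of each other. By (D), $\Gamma_t$ is a shrinking sphere.

\smallskip
In general, this shows that each component of $N_t$ is a shrinking cylinder. If there were two, then for very negative $t$ both would have radius asymptotic to $\sqrt{-2(n-1)t}$ about fixed axes. One would then enter the box of a neck of the other, which the definition of a neck excludes.
\end{proof}

\begin{corollary}\label{cor-nondeg}
Let $(y,T)$ be a singular point of a flow. Suppose that all points of the flow near $(y,T)$, with $t<T$, are $\eps$-neck points with $H\le C_1(T-t)^{-1/2}$. Then $(y,T)$ is a nondegenerate neckpinch of Type I.
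\end{corollary}

\begin{proof}
The Type I bound follows from \eqref{eq-kappa}. By Proposition \ref{prop-limit}, every special limit flow is trivial or a shrinking cylinder, and has multiplicity one. A tangent flow is self-similar and has density greater than $1$, so it is a rotation of $\calC$.
\end{proof}

\section{Stability of two-sided neckpinches}\label{sec-stab}

We begin with a local statement, which says that a threaded neck remains a neck for as long as the flow is smooth. In it, $T$ need not be a singular time.

\begin{theorem}\label{thm-local}
There is $\delta=\delta(n)>0$ with the following property. Let $\{M_t\}_{t\in[-1,T)}$ be a flow with $T>-\delta$, and let $\gamma$ be a path in $M$. Assume that
\begin{enumerate}
\item[(i)] for each $t\in[-1,-\delta]$, $M_t$ contains a $\delta$-neck about the $x_1$-axis with center $0$ and radius $\sqrt{-2(n-1)t}$;
\item[(ii)] the waist of this neck at $t=-1$ is odd, and the end points of $\gamma_t$ lie outside $B_{1/\delta}$ for all $t\in[-1,T)$.
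\end{enumerate}
Then $T\le1$. Moreover, for all $t\in[-1,T)$, every point of $M_t\cap B_1$ lies on the odd waist of an $\eps$-neck and satisfies $H\le C_1(T-t)^{-1/2}$.
\end{theorem}

\begin{proof}
Put $L=8(C_1+n)$. Call a point of $M_t\cap B_{1+2L}$ \emph{good} if it lies on the odd waist of an $\eps$-neck of radius less than $2n$, and \emph{bad} otherwise. Being good is an open condition. We take $\delta$ so small that Lemma \ref{lem-torus} applies to all these necks. Then
\begin{equation}\label{eq-typeI}
H\le C_1(T-t)^{-1/2}\quad\text{at good points.}
\end{equation}
The boxes in (i) contain the ball $B_{1/\sqrt\delta}$, and the slices of these necks in any fixed ball are odd by continuity. So, for small $\delta$, every point of $M_t\cap B_{1+2L}$ with $t\le-\delta$ is good. Lemma \ref{lem-torus} at time $-\delta$ gives $T+\delta\le2nR\delta$. Hence $T\le1$ for small $\delta$.

Consider the shrinking region
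\[
\Omega=\{(x,t):x\in M_t,\ |x|\le r(t)\},\qquad r(t)=1+L(T-t)^{1/4}.
\]
Since $T-t\le2$, we have $1<r(t)<1+2L$ and
\begin{equation}\label{eq-speed}
-r'(t)>\max\big\{n,\ C_1(T-t)^{-1/2}\big\}.
\end{equation}
It suffices to show that all points of $\Omega$ are good. If not, there is a bad point $(F(p,t_*),t_*)\in\Omega$ for which $t_*$ is smallest, and $t_*>-\delta$.

\smallskip\noindent
\emph{Step 1: the trajectory of $p$ lies in $\Omega$ for $t\le t_*$.} Let $\psi(t)=|F(p,t)|-r(t)$. As $\psi(t_*)\le0$, it is enough to show that $\psi'(t)>0$ whenever $\psi(t)=0$ and $-1<t\le t_*$.

If $F(p,t)$ is a local minimum of $|x|$ on $M_t$, then $\partial_t|F|^2=\Delta|F|^2-2n\ge-2n$ there, and so $\partial_t|F|\ge-n$. Otherwise $F(p,t)$ is a limit of points of $M_t$ with $|x|<r(t)$. It is then a limit of points of $\Omega$ at earlier times. These are good, so \eqref{eq-typeI} holds at $(p,t)$ by continuity. In both cases \eqref{eq-speed} gives $\psi'(t)>0$.

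Thus $F(p,t)$ is good for all $t<t_*$. Put $\mu=H(p,t_*)$. By \eqref{eq-H}, $H$ increases along the trajectory. From (i) and \eqref{eq-typeI} we obtain
\begin{equation}\label{eq-mu}
\mu\ge H(p,-\delta)\ge\tfrac14\delta^{-1/2},\qquad b:=\mu^2(T-t_*)\le C_1^2 .
\end{equation}

\smallskip\noindent
\emph{Step 2: blowing up at the bad point.} Suppose that there are such bad points for a sequence of flows with $\delta\to0$. We suppress the index. By \eqref{eq-mu}, $\mu\to\infty$. Consider the rescaled flows
\[
\hat M_s=\mu\big(M_{t_*+s/\mu^2}-F(p,t_*)\big).
\]
Their initial times tend to $-\infty$. At a time $s<0$, the rescaled region $\Omega$ contains all points of $\hat M_s$ whose distance from the origin is at most
\[
\mu\big(r(t_*+s/\mu^2)-r(t_*)\big)=L\mu^{1/2}\big((b-s)^{1/4}-b^{1/4}\big).
\]
Since $b$ is bounded, this tends to infinity, locally uniformly in $s<0$. All these points are good, and they satisfy $H\le C_1(-s)^{-1/2}$. So Proposition \ref{prop-limit} applies, with $\tau_k=\tau=0$.

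Along the rescaled trajectory of $p$, \eqref{eq-H} gives
\[
(1-4s)^{-1/2}\le H\le1 .
\]
In particular, this trajectory is within distance $|s|$ of the origin at time $s$. The limit is therefore neither empty nor flat. It is a shrinking cylinder that extends smoothly to $s=0$, where it passes through the origin and has $H=1$. By Lemma \ref{lem-persist}, the convergence is smooth at $s=0$ as well.

Consequently, far along the subsequence, $F(p,t_*)$ lies on the waist of an $\eps$-neck of radius $(n-1)/\mu<2n$. This waist is odd, because parity is locally constant and $F(p,t)$ is good for $t<t_*$. So $F(p,t_*)$ is good, a contradiction.
\end{proof}

We now apply this to perturbations of a given flow $\{M_t\}_{t\in[0,T)}$. Let $\{M^k_t\}_{t\in[0,T_k)}$ be maximal flows whose initial embeddings converge to $F(\cdot,0)$ in $C^2$. By continuous dependence on initial data, $\liminf T_k\ge T$, and $M^k_t\to M_t$ smoothly on compact subintervals of $(0,T)$.

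\begin{proposition}\label{prop-perturb}
Let $(y,T)$ be an isolated two-sided neckpinch of $\{M_t\}$. Then $T_k\to T$. Moreover there is $r>0$ such that, for large $k$ and $T-r^2\le t<T_k$, every point of $M^k_t\cap B_r(y)$ is an $\eps$-neck point with $H\le C_1(T_k-t)^{-1/2}$.
\end{proposition}

\begin{proof}
Decrease the constant $d$ in Definition \ref{def-two} so that the end points of the paths lie outside $\bar B_d(y)$ and $y$ is the only singular point in this ball. Apply Lemma \ref{lem-persist} to the annulus $K=\bar B_d(y)\setminus B_{d/2}(y)$. It gives $\eta>0$ and a bound for the speed of $M^k_t$ in $K$ during the interval
\[
T-\eta\le t<T_k':=\min\{T_k,T+\eta\}.
\]
After decreasing $\eta$, no trajectory of $M^k_t$ can cross $K$ during this interval.

Fix $j$ so large that $\lambda_j^{-2}<\eta$, that $\lambda_jd/2>1/\delta$, and that the flow $\lambda_j(M_{T+s/\lambda_j^2}-y)$ satisfies (i) of Theorem \ref{thm-local}. For large $k$, the same rescaling of $\{M^k_t\}_{t<T_k'}$ also satisfies (i). Since $M^k_{t_j}$ is a small graph over $M_{t_j}$, we can lift to it the path from Definition \ref{def-two}. The lifted path crosses the waist an odd number of times. Its end points start outside $B_d(y)$, so they stay outside $B_{d/2}(y)$ until time $T_k'$. Thus (ii) holds too.

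Theorem \ref{thm-local} gives $T_k'\le T+\lambda_j^{-2}<T+\eta$, so $T_k'=T_k$. It also gives the second assertion, with $r=\lambda_j^{-1}$. Since $j$ can be taken arbitrarily large, $T_k\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
It suffices to prove the conclusion for large $k$, for any sequence $M^k_t$ as above. Let $y_1,\dots,y_N$ be the singular points of $\{M_t\}$. Proposition \ref{prop-perturb} provides radii $r_1,\dots,r_N$ and shows that $T_k\to T$. All the flows lie in a fixed ball. So by Lemma \ref{lem-persist}, for large $k$, the curvature of $M^k_t$ outside $\bigcup_lB_{r_l/2}(y_l)$ stays bounded as $t\uparrow T_k$. Each singular point of $M^k_t$ at time $T_k$ therefore lies in one of the open balls $B_{r_l}(y_l)$. There Corollary \ref{cor-nondeg} applies.
\end{proof}

\section{Stability of nondegenerate neckpinches}\label{sec-nondeg}

To prove Theorem \ref{thm-main2}, we have to find a path that threads a nondegenerate neck. Throughout this section, $\lambda_j$ and $t_j$ are as in the introduction.

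\begin{lemma}\label{lem-allnecks}
If $(y,T)$ is a nondegenerate neckpinch, then all points of the flow near $(y,T)$, with $t<T$, are $\eps$-neck points.
\end{lemma}

\begin{proof}
Suppose that $X_i\to(y,T)$ are points of the flow, at times before $T$, that are not $\eps$-neck points. Let $\Lambda\in(1,2)$ be the density of $\calC$, and fix $\theta\in(1,\Lambda)$. We have $\Theta(X_i,r)\to1$ as $r\to0$, while $\lim_i\Theta(X_i,r)\ge\Lambda$ for each fixed $r$. So there are $r_i\to0$ with $\Theta(X_i,r_i)=\theta$.

Rescale by $r_i^{-1}$ about $X_i$ and pass to a special limit flow. Its Gaussian ratios at the origin lie in $[1,\theta]$ for $r\le1$, and equal $\theta$ for $r=1$. This is impossible for the empty flow and for a static hyperplane of any integer multiplicity. Hence the limit is a shrinking cylinder of multiplicity one. Its density at the origin lies in $[1,\Lambda)$, so the origin is a smooth point of the cylinder, before its extinction. By (B) and Lemma \ref{lem-persist}, the convergence is smooth up to and including time $0$. Thus $X_i$ is an $\eps$-neck point for large $i$, a contradiction.
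\end{proof}

\begin{lemma}\label{lem-short}
Let $(y,T)$ be a neckpinch. Suppose that there is a constant $C'$ such that, for each $\ell>0$ and all large $j$, every trajectory starting on $M_{t_j}\cap B_{\ell/\lambda_j}(y)$ has length at most $C'/\lambda_j$ on $[t_j,T)$. Then the neckpinch is two-sided, nondegenerate and of Type I.
\end{lemma}

\begin{proof}
Fix a large $j$ and consider the flow $\lambda_j(M_{T+s/\lambda_j^2}-y)$ for $s\in[-1,0)$. It satisfies (i) of Theorem \ref{thm-local}. At time $-1$, take a path that runs once along the neck from $x_1=-h$ to $x_1=h$, where $h=C'+2/\delta$. Its end points move by at most $C'$, so (ii) holds. By Theorem \ref{thm-local} and Corollary \ref{cor-nondeg}, the neckpinch is nondegenerate and of Type I. Theorem \ref{thm-local} also shows that this path crosses $W_{j'}$ an odd number of times for all large $j'$. So the neckpinch is two-sided, with $d=1/(\delta\lambda_j)$.
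\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Let $(y,T)$ be nondegenerate. For large $j$ we have $H\ge\lambda_j/2$ on $M_{t_j}\cap B_{\ell/\lambda_j}(y)$. Consider a trajectory starting there. As long as it stays in the neighborhood given by Lemma \ref{lem-allnecks}, \eqref{eq-H} bounds its length by
\[
\int H\,dt\le2n\int\frac{\partial_tH}{H^2}\,dt\le\frac{4n}{\lambda_j}.
\]
For large $j$ it therefore never leaves that neighborhood. So Lemma \ref{lem-short} applies with $C'=4n$, and the neckpinch is two-sided.

For the converse, apply Proposition \ref{prop-perturb} to the constant sequence $M^k_t=M_t$, and then use Corollary \ref{cor-nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
By Theorem \ref{thm-two} all the neckpinches are two-sided, so Theorem \ref{thm-main1} applies.
\end{proof}

\section{Type I and Type II neckpinches}\label{sec-type}

\begin{proof}[Proof of Theorem \ref{thm-typeI}]
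We have just seen that a nondegenerate neckpinch satisfies the hypothesis of Lemma \ref{lem-short}, so it is of Type I. Conversely, suppose that $|H|\le C(T-t)^{-1/2}$ near $(y,T)$. Integrating in time shows that the hypothesis of Lemma \ref{lem-short} holds with $C'=2C$. So the neckpinch is nondegenerate.
\end{proof}

\end{document}
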